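\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,longtable}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gen}[1]{\langle#1\rangle}

\newtheorem*{thmA}{Theorem A}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{expl}{Example}
\numberwithin{equation}{section}

\title{$R$-matrices for small quantum groups via bicharacters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lentner and Nett determined the $R$-matrices of Lusztig's form $R_0\bar\Theta$ on small quantum groups whose Cartan part is extended by weights. We give a short proof of their classification. Treating $R_0$ as a bicharacter removes the additive combinatorics and the computer calculation on which the existing proofs depend, and a single criterion covers all root systems. Some entries of the original table are corrected.
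\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction and Summary}

An $R$-matrix turns the representations of a Hopf algebra into a braided category. For quantum groups at roots of unity this is the starting point for invariants of links and $3$-manifolds \cite{RT91}. Lusztig's construction \cite[Sec.~32.1]{Lus93} suggests looking for $R$-matrices of a small quantum group among the products $R_0\bar\Theta$, where $\Theta$ is the quasi-$R$-matrix and the \emph{toral part} $R_0$ involves only grouplike elements. The possible toral parts have been studied in three stages:
\begin{itemize}
\item M\"uller \cite[Thm.~8.11]{Mue98} translated the axioms into a system of quadratic equations for the coefficients of $R_0$.
\item Lentner and Nett \cite{LN15} solved this system by splitting it in two. The ``group-equations'' are solved for cyclic fundamental groups in a separate combinatorial paper \cite{LN14}, and for $\Z_2\times\Z_2$ by computer. The ``diamond-equations'' are then checked by computing four lattices for each root system.
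\item Lentner and Ohrmann \cite{LO17} gave the simplest treatment known to us. They replace the diamond-equations by the perfectness of a pairing. This pairing is moved to the fundamental group by transfer maps, constructed case by case from Smith normal forms. M\"uller's equations and the solution of the group-equations are still needed. (They also allow further quotients of the Cartan part, which we do not consider.)
\end{itemize}

The combinatorial difficulty is created by the splitting. Regard $R_0$ as a function of two characters of the group of grouplikes. The axioms, taken together, then say that this function is a bicharacter with prescribed values on the roots. Orthogonality of characters gives the shape of $R_0$, and a comparison of group orders decides which data occur. Apart from the basic structure of the small quantum group, we quote only the theorem that provides $\Theta$, without which the ansatz cannot be stated. M\"uller's equations and the results of \cite{LN14,LN15,LO17} are not used.

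Several of the ideas have appeared before. Lusztig already writes the toral part as a function of two weights, and it is interpreted as an $R$-matrix of a group algebra in \cite{LO17,GLO18}. Lemma \ref{lem:fourier} is the abelian case of Davydov's description of such $R$-matrices \cite{Dav97}, which builds on \cite{Rad93}. The lowest-degree argument in Lemma \ref{lem:toral} is modelled on the uniqueness proofs in \cite{KT92} and \cite[4.1.2]{Lus93}. Testing a solution on central weights is the idea behind the diamonds of \cite{LN15}, and \eqref{eq:crit} below is a relative of the criterion in \cite[Sec.~3]{LO17}. Our contribution is to combine these ideas so that the group-equations never arise and the intermediate lattices need no separate treatment.

Section \ref{sec:prelim} contains the notation and identifies the central weights with the fundamental group. In Section \ref{sec:ansatz} we show that toral parts are bicharacters, and in Section \ref{sec:pairings} we convert these into pairings. The table is read off in Section \ref{sec:proof}.

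To state the result, let $\Lambda_R\subset\Lambda_W$ be the root and weight lattices of $\g$, and write $\bar\mu$ for the class of a weight $\mu$ in $\pi_1=\Lambda_W/\Lambda_R$. Put $\xi_d=\exp(2\pi\mathrm i/d)$. For $q=\xi_\ell$ define an integer $a$ and a pairing $b$ on $\pi_1$ by
\[
a=\ell,\qquad b(\bar\mu,\bar\nu)=\exp\bigl(2\pi\mathrm i(\mu,\nu)\bigr),
\]
with one exception. For $B_n$ and $C_n$ with $\ell$ even, $b$ is the non-trivial pairing on $\pi_1=\Z_2$, and $a=0$ for $B_n$, while $a=n\ell/2$ for $C_n$. The remaining notation is explained in Section \ref{sec:prelim}.

\begin{thmA}
Let $\g$ be a finite-dimensional simple complex Lie algebra and $q=\xi_\ell$ with $\ell>2$. As in \cite{LN15}, exclude $\ell=4$ for $B_n,C_n,F_4$ and $\ell=3,4,6$ for $G_2$, and let
\[
\Lambda_R\subset\Lambda\subset\Lambda_W,\qquad 2\Lambda_R^{(\ell)}\subset\Lambda'\subset\Lambda_R^{[\ell]}.
\]
\begin{enumerate}
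\item[(a)] If $u_q(\g,\Lambda,\Lambda')$ has an $R$-matrix of the form $R_0\bar\Theta$, then $\Lambda'=\Lambda_R^{[\ell]}$. This lattice equals Lusztig's choice $2\Lambda_R^{(\ell)}$ exactly when $4\mid\ell$ for $B_n,C_n,F_4$, and exactly when $2\mid\ell$ for the other types.
\item[(b)] For $\Lambda'=\Lambda_R^{[\ell]}$ the $R$-matrices of this form are, without repetition, the elements
\begin{equation}\label{eq:R}
R=\Biggl(\frac1{|\Lambda_1/\Lambda'|}\sum_{\mu\in\Lambda_1/\Lambda'}\ \sum_{\nu\in\Lambda_2/\Lambda'}
q^{-(\mu,\nu)}\,\omega(\bar\mu,\bar\nu)\,K_\mu\otimes K_\nu\Biggr)\bar\Theta .\tag{A1}
\end{equation}
Here $\Lambda_1,\Lambda_2$ are the preimages of subgroups $H_1,H_2\subset\Lambda/\Lambda_R$, and $\omega\colon H_1\times H_2\to\C^\times$ is a pairing, such that
\begin{equation}\label{eq:crit}
\gcd\bigl(a,[\pi_1:H_1]\bigr)=1\qquad\text{and}\qquad \omega^ab^{-1}\text{ is perfect on }H_1\times H_2.\tag{A2}
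\end{equation}
\item[(c)] The triples $(H_1,H_2,\omega)$ with $H_j\subset\pi_1$ satisfying \eqref{eq:crit}, and their numbers $\#$, are those in Table \ref{tbl}. When $\pi_1$ is cyclic, $H_1=H_2$, and the last column gives $\omega(h,h)$ for the displayed generator $h$.
\end{enumerate}
\end{thmA}

{\small\renewcommand{\arraystretch}{1.2}
\begin{longtable}{c||c|c||c|c|l}
$\g$ & $\ell$ & $\#$ & $H_j\cong$ & $H_j$ & $\omega$\\ \hline\hline
\endhead
$A_{n\ge1}$ & all & $n+1$ & $\Z_d$ & $\gen{\frac{n+1}d\lambda_n}$ & $\xi_d^k$, where $d\mid n+1$, $1\le k\le d$,\\
&&&&& $\gcd(n+1,d\ell,k\ell-\frac{n+1}dn)=1$\\ \hline
$B_{n\ge2}$ & odd & $1$ & $\Z_1$ & $0$ & $1$\\
&& $1$ & $\Z_2$ & $\gen{\lambda_n}$ & $(-1)^{n-1}$\\ \cline{2-6}
& even & $2$ & $\Z_2$ & $\gen{\lambda_n}$ & $\pm1$\\ \hline
$C_{n\ge3}$ & odd & $1$ & $\Z_1$ & $0$ & $1$\\
&& $1$ & $\Z_2$ & $\gen{\lambda_1}$ & $-1$\\ \cline{2-6}
& even, $4\nmid n\ell$ & $1$ & $\Z_1$ & $0$ & $1$\\
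&& $1$ & $\Z_2$ & $\gen{\lambda_1}$ & $1$\\ \cline{2-6}
& even, $4\mid n\ell$ & $2$ & $\Z_2$ & $\gen{\lambda_1}$ & $\pm1$\\ \hline
$D_{n\ge4}$ & odd & $1$ & $\Z_1$ & $0$ & $1$\\
$n$ even && $9$ & $\Z_2$ & $\gen{x_j}$, $x_j\ne0$ & $\omega(x_1,x_2)=-b(x_1,x_2)$\\
&& $6$ & $\Z_2\times\Z_2$ & $\pi_1$ & $\omega/b$ perfect, see \eqref{eq:six}\\ \cline{2-6}
& even & $16$ & $\Z_2\times\Z_2$ & $\pi_1$ & any pairing\\ \hline
$D_{n\ge5}$ & odd & $1$ & $\Z_1$ & $0$ & $1$\\
$n$ odd && $1$ & $\Z_2$ & $\gen{2\lambda_n}$ & $-1$\\
&& $2$ & $\Z_4$ & $\gen{\lambda_n}$ & $\pm1$\\ \cline{2-6}
& even & $4$ & $\Z_4$ & $\gen{\lambda_n}$ & $\pm1,\ \pm\mathrm i$\\ \hline
$E_6$ & $3\nmid\ell$ & $1$ & $\Z_1$ & $0$ & $1$\\
&& $2$ & $\Z_3$ & $\gen{\lambda_6}$ & $1,\ \xi_3^{-\ell}$\\ \cline{2-6}
& $3\mid\ell$ & $3$ & $\Z_3$ & $\gen{\lambda_6}$ & $1,\ \xi_3,\ \xi_3^2$\\ \hline
$E_7$ & odd & $1$ & $\Z_1$ & $0$ & $1$\\
&& $1$ & $\Z_2$ & $\gen{\lambda_7}$ & $1$\\ \cline{2-6}
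& even & $2$ & $\Z_2$ & $\gen{\lambda_7}$ & $\pm1$\\ \hline
$E_8,F_4,G_2$ & all & $1$ & $\Z_1$ & $0$ & $1$\\ \hline
\caption{The toral parts}\label{tbl}
\end{longtable}}

\begin{rem}
This is Theorem A of \cite{LN15}, including the completeness of the list and the uniqueness of $\Lambda'$, with the count for $A_n$ added. The statement printed there (we refer to the arXiv version) needs the following corrections. The first and the last are already made in \cite{LO17}.
\begin{itemize}
\item The normalizing factor is $|\Lambda_1/\Lambda'|^{-1}$. It equals the printed $|\Lambda/\Lambda'|^{-1}$ only if $\Lambda_1=\Lambda$.
\item For $B_n$ and $C_n$ with $n$ and $\ell$ even, $H_j=0$ is not a solution. For $C_n$ with $n$ even, $\lambda_n$ does not generate $\pi_1$, and both signs occur when $\ell\equiv2\bmod4$.
\item For $D_n$ with $n$ even and $\ell$ odd, the printed list of pairings is correct only if $4\mid n$.
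\item For $E_6$ the values of $\omega$ depend on $\ell\bmod3$, not on the parity of $\ell$.
\end{itemize}
The need for the last three corrections can be seen directly. Every $R$-matrix satisfies $(\id\otimes\varepsilon)(R)=1$. But for the following printed entries, $(\id\otimes\varepsilon)(R)$ contains $K_z\ne1$ with the same coefficient as $1$. For the entries $H_j=0$ just mentioned, take $z=\frac\ell2\lambda_1$ in type $B_n$ and $z=\frac\ell2\lambda_n$ in type $C_n$. For $\ell=7$ and $H_j=\gen{\lambda_6}$, with $\omega=-1$ in type $D_6$ or $\omega=\xi_3$ in type $E_6$, take $z=7\lambda_6$.
\end{rem}

\begin{expl}
Let $\g=\mathfrak{sl}_2$, with root $\alpha=2\lambda$, and take $\Lambda=\Z\lambda$, $\Lambda'=\Z\ell\alpha$. The characters of $\Lambda/\Lambda'\cong\Z_{2\ell}$ are the powers of $\chi\colon\lambda\mapsto q^{1/2}$. A bicharacter $R_0$ is given by the $2\ell$-th root of unity $t=R_0(\chi,\chi)$, and the condition of Lemma \ref{lem:toral} reads $t^2=q$. So there are exactly two toral parts. For even $\ell$ both square roots of $q$ have order $2\ell$, and both solutions have $H_j=\Z_2$. For odd $\ell$ one of them has order $\ell$ and gives the solution with $H_j=0$.
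\end{expl}

\section{Preliminaries}\label{sec:prelim}

The hypotheses of Theorem A hold throughout, and $q^x$ means $\exp(2\pi\mathrm ix/\ell)$. The character group of a finite abelian group $A$ is $\widehat A$. A \emph{pairing} is a bimultiplicative map $A\times B\to\C^\times$; for $A=B$ we also call it a \emph{bicharacter}. Its \emph{left radical} is the kernel of the induced map $A\to\widehat B$, and it is \emph{perfect} if this map is bijective.

\subsection{Lie theory}
The simple roots $\alpha_i$ and fundamental weights $\lambda_i$ are numbered as in \cite{Hum72}. Their inner products and classes in $\pi_1$ are taken from \cite[Sec.~13.2]{Hum72}. Short roots have $(\alpha,\alpha)=2$. We put $d_i=(\alpha_i,\alpha_i)/2$ and $q_i=q^{d_i}$; the restrictions on $\ell$ imply $q_i^2\ne1$. Define
\[
\Lambda_R^{(\ell)}=\bigoplus_i\Z\ord(q_i^2)\alpha_i,\qquad
\Lambda_R^{[\ell]}=\bigoplus_i\Z\ord(q_i)\alpha_i,\qquad
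\Lambda_W^{[\ell]}=\bigoplus_i\Z\ord(q_i)\lambda_i .
\]
Since $(\alpha_i,\lambda_j)=d_i\delta_{ij}$, we have
\begin{equation}\label{eq:cent}
\Lambda_R^{[\ell]}=\{\alpha\in\Lambda_R\mid q^{(\alpha,\Lambda_W)}=1\},\qquad
\Lambda_W^{[\ell]}=\{\mu\in\Lambda_W\mid q^{(\mu,\Lambda_R)}=1\}.
\end{equation}
In particular, $q^{(\mu,\nu)}$ is well defined for $\mu,\nu\in\Lambda_W/\Lambda'$. The next lemma describes the group $Z=\Lambda_W^{[\ell]}/\Lambda_R^{[\ell]}$ of \emph{central weights} and explains the definition of $a$ and $b$.

\begin{lem}\label{lem:iota}
There is an isomorphism $\iota\colon\pi_1\to Z$ such that $\overline{\iota x}=ax$ and $q^{(\iota x,\nu)}=b(x,\bar\nu)$ for all $x\in\pi_1$ and $\nu\in\Lambda_W$.
\end{lem}

\begin{proof}
Both $[\Lambda_W:\Lambda_W^{[\ell]}]$ and $[\Lambda_R:\Lambda_R^{[\ell]}]$ equal $\prod_i\ord(q_i)$, so $|Z|=|\pi_1|$. This settles the case $\pi_1=0$. If $\ell$ is prime to all $d_i$, then $Z=\ell\Lambda_W/\ell\Lambda_R$, and we take $\iota\bar\mu=\ell\mu$.

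There remain $B_n$ and $C_n$ with $\ell$ even. In both types $(\lambda_1,\lambda_n)=1$. For $B_n$ we have $d_1=2$ and $\bar\lambda_1=0$; put $z=\frac\ell2\lambda_1$. For $C_n$ we have $d_n=2$ and $\bar\lambda_n=n\bar\lambda_1$ with $\bar\lambda_1\neq0$; put $z=\frac\ell2\lambda_n$. Then $z\in\Lambda_W^{[\ell]}$, the class $\bar z$ is $a$ times the generator of $\pi_1=\Z_2$, and $q^{(z,-)}$ is the non-trivial character of $\pi_1$. So $z$ generates $Z$, and we let $\iota$ send the generator to $z$.
\end{proof}

\subsection{Quantum groups}
Let $G=\Lambda/\Lambda'$. The small quantum group $u=u_q(\g,\Lambda,\Lambda')$ is generated by grouplike elements $K_\mu$, $\mu\in G$, and by elements $E_i,F_i$; see \cite{Lus90} and \cite[Sec.~1.2]{LN15} for its definition. Writing $K_i=K_{\alpha_i}$, we have
\begin{gather*}
K_\mu E_i=q^{(\mu,\alpha_i)}E_iK_\mu,\qquad K_\mu F_i=q^{-(\mu,\alpha_i)}F_iK_\mu,\qquad
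[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},\\
\Delta(E_i)=E_i\otimes K_i+1\otimes E_i,\qquad \Delta(F_i)=F_i\otimes1+K_i^{-1}\otimes F_i .
\end{gather*}
The Hopf algebra $u$ is finite-dimensional and $\Lambda_R$-graded, with $E_i,F_i,K_\mu$ in degrees $\alpha_i,-\alpha_i,0$. It has a triangular decomposition $u\cong u^+\otimes\C[G]\otimes u^-$, where $u^+$ is generated by the $E_i$ and $u^-$ by the $F_i$. We write $\beta>0$ if $\beta$ is a non-empty sum of simple roots.

\subsection{$R$-matrices}
An \emph{$R$-matrix} of $u$ is an invertible $R\in u\otimes u$ with
\begin{gather}
R\Delta(x)R^{-1}=\Delta^{op}(x)\qquad(x\in u),\label{eq:inter}\\
(\Delta\otimes\id)(R)=R_{13}R_{23},\qquad(\id\otimes\Delta)(R)=R_{13}R_{12}.\label{eq:hex}
\end{gather}

\section{Lusztig's ansatz}\label{sec:ansatz}

\subsection{The quasi-$R$-matrix}
Let $\bar\Delta\colon u\to u\otimes u$ be the algebra map with $\bar\Delta(K_\mu)=K_\mu\otimes K_\mu$ and
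\[
\bar\Delta(E_i)=E_i\otimes K_i^{-1}+1\otimes E_i,\qquad \bar\Delta(F_i)=F_i\otimes1+K_i\otimes F_i .
\]
The following is the version of \cite[4.1.2]{Lus93} for small quantum groups. As in \cite{LN15}, we put $u^+$ in the first tensor factor.

\begin{thm}[{\cite[Thm.~8.2]{Mue98}}]\label{thm:theta}
There is a unique element $\Theta\in1\otimes1+\bigoplus_{\beta>0}u^+_\beta\otimes u^-_{-\beta}$ with $\Delta(x)\Theta=\Theta\bar\Delta(x)$ for all $x\in u$. Lusztig's bilinear form $u^+\times u^-\to\C$ is non-degenerate, and the components of $\Theta$ are, up to scalars, given by dual bases for this form.
\end{thm}

The inverse $\bar\Theta=\Theta^{-1}$ lies in the same coset, by the geometric series. \emph{Lusztig's ansatz} is $R=R_0\bar\Theta$ with $R_0\in\C[G]\otimes\C[G]$. We use the non-degeneracy of the form through a standard consequence.

\begin{lem}\label{lem:rigid}
Let $\beta>0$. An element of $u^+_\beta$ commuting with all $F_i$ is zero, and so is an element of $u^-_{-\beta}$ commuting with all $E_i$.
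\end{lem}

\begin{proof}
For $x\in u_\beta^+$ the relations give
\[
(q_i-q_i^{-1})[x,F_i]=\partial_i(x)K_i-K_i^{-1}\partial_i'(x).
\]
Here $\partial_i,\partial_i'$ are the skew derivations of $u^+$ which, up to non-zero scalars, are adjoint under the form to the two multiplications by $F_i$ \cite[1.2.13, 3.1.6]{Lus93}. Since $q^{(2\alpha_i,\lambda_i)}=q_i^2\ne1$, \eqref{eq:cent} shows that $K_i\ne K_i^{-1}$. By the triangular decomposition, $[x,F_i]=0$ therefore forces $\partial_i(x)=\partial_i'(x)=0$. If this holds for all $i$, then $x$ is orthogonal to $u^-$, so $x=0$. The second statement is symmetric.
\end{proof}

\subsection{The toral part as a bicharacter}
Identify $\C[G]$ with the algebra of functions on $\widehat G$ by $K_\mu(\chi)=\chi(\mu)$. Then $\Delta(h)(\chi,\psi)=h(\chi\psi)$, and $R_0$ becomes a function on $\widehat G\times\widehat G$. If $R_0$ is a bicharacter, there are unique homomorphisms $r_1,r_2\colon\widehat G\to G$ with
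\begin{equation}\label{eq:r}
R_0(\chi,\psi)=\chi(r_1\psi)=\psi(r_2\chi).
\end{equation}
For $\alpha\in\Lambda_R$ put $\chi_\alpha=q^{(\alpha,-)}\in\widehat G$. Moving a function $h\in\C[G]$ from the left to the right of an element $x\in u$ of degree $\alpha$ replaces it by $\chi\mapsto h(\chi_\alpha\chi)$, as one checks on $h=K_\mu$. For a bicharacter $R_0$ this gives
\begin{equation}\label{eq:conj}
R_0(x\otimes1)R_0^{-1}=x\otimes K_{r_2\chi_\alpha},\qquad R_0(1\otimes x)R_0^{-1}=K_{r_1\chi_\alpha}\otimes x.
\end{equation}

\begin{lem}\label{lem:toral}
The element $R=R_0\bar\Theta$ is an $R$-matrix if and only if $R_0$ is a bicharacter and
\begin{equation}\label{eq:roots}
r_1\chi_\alpha=r_2\chi_\alpha=\alpha\ \text{ in }G\qquad\text{for all }\alpha\in\Lambda_R.
\end{equation}
\end{lem}

\begin{proof}
Let $R$ be an $R$-matrix. Then $R_0$ is invertible. In the two equations \eqref{eq:hex}, take the terms of degree $0$ in the third and in the first tensor factor, respectively. We obtain the same equations for $R_0$, and they say that $R_0$ is a bicharacter. So we may assume this from now on.

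By Theorem \ref{thm:theta}, \eqref{eq:inter} means $R_0\bar\Delta(x)R_0^{-1}=\Delta^{op}(x)$. This is automatic on $\C[G]$. With $\mu=r_1\chi_{\alpha_i}$ and $\nu=r_2\chi_{\alpha_i}$, \eqref{eq:conj} turns the cases $x=E_i$ and $x=F_i$ into
\begin{align*}
E_i\otimes K_{\nu-\alpha_i}+K_\mu\otimes E_i&=E_i\otimes1+K_i\otimes E_i,\\
F_i\otimes K_{-\nu}+K_{\alpha_i-\mu}\otimes F_i&=F_i\otimes K_i^{-1}+1\otimes F_i.
\end{align*}
Each holds exactly when $\mu=\nu=\alpha_i$. Thus \eqref{eq:inter} is equivalent to \eqref{eq:roots}.

It remains to show that \eqref{eq:inter} implies \eqref{eq:hex}. Both $(\Delta\otimes\id)(R)$ and $R_{13}R_{23}$ conjugate $\Delta^{(2)}(x)=x_{(1)}\otimes x_{(2)}\otimes x_{(3)}$ into $x_{(2)}\otimes x_{(3)}\otimes x_{(1)}$. Hence
\[
X=(\Delta\otimes\id)(R)^{-1}R_{13}R_{23}
=(\Delta\otimes\id)(\Theta)\cdot\bigl((R_0)_{23}^{-1}\,\bar\Theta_{13}\,(R_0)_{23}\bigr)\cdot\bar\Theta_{23}
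\]
commutes with $\Delta^{(2)}(u)$. By \eqref{eq:conj}, the conjugation of $\bar\Theta_{13}$ only inserts grouplike elements in the middle tensor factor. So $X=1+\sum_{\beta>0}X_\beta$ with $X_\beta\in u\otimes u\otimes u^-_{-\beta}$. Suppose that $\beta$ is of minimal height with $X_\beta\ne0$. In the equation
\[
[\,1\otimes1\otimes E_i+\Delta(E_i)\otimes K_i,\ X-1\,]=0,
\]
the part of degree $\alpha_i-\beta$ in the third factor is $[1\otimes1\otimes E_i,X_\beta]=0$. This holds for every $i$, contradicting Lemma \ref{lem:rigid}. Hence $X=1$.

In the same way, $(\id\otimes\Delta)(R)^{-1}R_{13}R_{12}$ lies in $1+\bigoplus_{\beta>0}u^+_\beta\otimes u\otimes u$ and commutes with $\Delta^{(2)}(F_i)=F_i\otimes1\otimes1+K_i^{-1}\otimes\Delta(F_i)$. The same argument, applied to the first factor, shows that it equals $1$.
\end{proof}

\section{From bicharacters to pairings}\label{sec:pairings}

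\subsection{The shape of the toral part}
The following lemma, valid for every finite abelian group $G$, takes the place of the group-equations.

\begin{lem}\label{lem:fourier}
The bicharacters of $\widehat G$ are, without repetition, the elements
\[
R_\sigma=\frac1{|G_1|}\sum_{\mu\in G_1,\ \nu\in G_2}\sigma(\mu,\nu)^{-1}K_\mu\otimes K_\nu,
\]
where $G_1,G_2\subset G$ are subgroups and $\sigma$ is a perfect pairing on $G_1\times G_2$. The maps $r_j$ of $R_\sigma$ take values in $G_j$ and are determined by
\begin{equation}\label{eq:sigma}
\sigma(r_1\psi,-)=\psi|_{G_2},\qquad\sigma(-,r_2\chi)=\chi|_{G_1}.
\end{equation}
\end{lem}

\begin{proof}
Given $\sigma$, define $r_1,r_2$ by \eqref{eq:sigma}. Orthogonality of characters gives
\[
R_\sigma(\chi,\psi)=\frac1{|G_1|}\sum_{\mu\in G_1}\chi(\mu)\sum_{\nu\in G_2}\sigma(r_1\psi-\mu,\nu)
=\chi(r_1\psi)=\sigma(r_1\psi,r_2\chi)=\psi(r_2\chi).
\]
So $R_\sigma$ is a bicharacter with maps $r_1,r_2$. Its coefficients determine $G_1,G_2$ and $\sigma$.

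Conversely, given a bicharacter $R_0$, let $G_j$ be the image of $r_j$. By \eqref{eq:r}, the rule $\sigma(r_1\psi,r_2\chi)=R_0(\chi,\psi)$ gives a well-defined pairing on $G_1\times G_2$ satisfying \eqref{eq:sigma}. It is perfect because characters separate the points of $G$. The computation above now shows $R_\sigma=R_0$.
\end{proof}

\begin{lem}\label{lem:shape}
The $R$-matrices of the form $R_0\bar\Theta$ are, without repetition, the elements \eqref{eq:R} for those triples $(H_1,H_2,\omega)$ with $H_j\subset\Lambda/\Lambda_R$ for which
\begin{equation}\label{eq:pair}
\sigma(\mu,\nu)=q^{(\mu,\nu)}\omega(\bar\mu,\bar\nu)^{-1}
\end{equation}
is perfect on $\Lambda_1/\Lambda'\times\Lambda_2/\Lambda'$.
\end{lem}

\begin{proof}
By \eqref{eq:sigma}, the bicharacter $R_\sigma$ satisfies \eqref{eq:roots} exactly when $G_1$ and $G_2$ contain $\Lambda_R/\Lambda'$ and $\sigma(\mu,\nu)=q^{(\mu,\nu)}$ whenever $\mu$ or $\nu$ lies in $\Lambda_R/\Lambda'$. This says that $G_j=\Lambda_j/\Lambda'$ for subgroups $H_j\subset\Lambda/\Lambda_R$, and that $q^{(\mu,\nu)}\sigma(\mu,\nu)^{-1}$ descends to a pairing $\omega$ on $H_1\times H_2$. Now apply Lemmas \ref{lem:toral} and \ref{lem:fourier}.
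\end{proof}

\subsection{A criterion for all root systems}

\begin{lem}\label{lem:crit}
The pairing \eqref{eq:pair} is perfect if and only if $\Lambda'=\Lambda_R^{[\ell]}$ and \eqref{eq:crit} holds.
\end{lem}

\begin{proof}
By \eqref{eq:cent}, the left radical of $\sigma$ contains $\Lambda_R^{[\ell]}/\Lambda'$. So we may assume $\Lambda'=\Lambda_R^{[\ell]}$. We may also assume $|H_1|=|H_2|$, which follows from either side of the equivalence. Then $\sigma$ is perfect if and only if its left radical is zero.

An element of the left radical pairs trivially with $\Lambda_R$, so it lies in $Z$ by \eqref{eq:cent}. By Lemma \ref{lem:iota}, the elements of $Z$ that lie in $\Lambda_1/\Lambda'$ are the $\iota x$ with $x$ in
\[
\widetilde H=\{x\in\pi_1\mid ax\in H_1\}\supset H_1,
\]
and $\sigma(\iota x,\nu)=b(x,\bar\nu)\,\omega(ax,\bar\nu)^{-1}$. Hence $\sigma$ is perfect if and only if the homomorphism
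\[
\widetilde H\to\widehat{H_2},\qquad x\mapsto b(x,-)\,\omega(ax,-)^{-1}
\]
is injective. As $|H_1|=|H_2|$, this happens exactly when $\widetilde H=H_1$ and $b\,\omega^{-a}$ is perfect on $H_1\times H_2$. Finally, $\widetilde H=H_1$ says that multiplication by $a$ is injective on $\pi_1/H_1$, that is, $a$ is prime to $[\pi_1:H_1]$.
\end{proof}

\section{Proof of Theorem A}\label{sec:proof}

Lemmas \ref{lem:shape} and \ref{lem:crit} prove (b) and the first claim of (a). The equality $\Lambda_R^{[\ell]}=2\Lambda_R^{(\ell)}$ holds if and only if every $\ord(q_i)=\ell/\gcd(\ell,d_i)$ is even, which is the second claim. For (c) we substitute into \eqref{eq:crit}. If $\pi_1=0$, the only triple satisfies it.

\subsection{Cyclic fundamental group}
Let $N=|\pi_1|>1$. Choose the generator $\lambda=\bar\lambda_1$ for $C_n$ and $\lambda=\bar\lambda_n$ otherwise, and write $b(\lambda,\lambda)=\xi_N^m$. For $B_n,C_n$ with $\ell$ even we have $m=1$. In the other cases $m$ is $N$ times the squared length of the chosen fundamental weight:
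\[
\begin{array}{c|cccccc}
&A_n&B_n&C_n&D_n\ (n\text{ odd})&E_6&E_7\\ \hline
N&n+1&2&2&4&3&2\\
m&n&n&2&n&4&3
\end{array}
\]
Since $|H_1|=|H_2|$, we have $H_1=H_2=\gen{e\lambda}$ with $N=de$. Write $\omega(e\lambda,e\lambda)=\xi_d^k$. Then $\omega^ab^{-1}$ takes the value $\xi_d^{ka-em}$ at $(e\lambda,e\lambda)$, so \eqref{eq:crit} becomes
\begin{equation}\label{eq:cyclic}
\gcd(a,e)=\gcd(d,ka-em)=1.
\end{equation}

For $A_n$, a prime divides $\gcd(\ell,e)$ or $\gcd(d,k\ell-en)$ if and only if it divides each of $de$, $d\ell$ and $k\ell-en$. This gives the condition in the table.

In the other types $N$ is a power of a prime $p$. If $p\mid a$, then $p\nmid m$ by the values above, and \eqref{eq:cyclic} says that $d=N$, with $k$ arbitrary. This is the last row of each of these types. If $p\nmid a$, then \eqref{eq:cyclic} says that $d=1$ or $ka\not\equiv em\bmod p$. Besides $H_j=0$ we thus get:
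\begin{itemize}
\item for $N=2$, the value $\xi_2^k=(-1)^{m-1}$;
\item for $N=3$, the exponents $k\equiv0,-\ell\bmod3$;
\item for $N=4$, the pairs $(d,k)=(2,1),(4,2),(4,4)$.
\end{itemize}
These are the remaining rows.

\subsection{Fundamental group $\Z_2\times\Z_2$}
Let $\g$ be of type $D_n$ with $n$ even. The weights $\lambda_{n-1},\lambda_n$ have squared length $n/4$ and inner product $(n-2)/4$. The values of $b$ on these generators form the matrix $(-1)^{n/2}\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$, so $b$ is perfect.

If $\ell$ is even, \eqref{eq:crit} forces $H_1=H_2=\pi_1$. Since $\omega^\ell=1$, all $16$ pairings occur.

If $\ell$ is odd, \eqref{eq:crit} says only that $\omega/b$ is perfect on $H_1\times H_2$. There is one perfect pairing for $H_j=0$ and one for each of the $9$ pairs of subgroups of order $2$. For $H_j=\pi_1$ there are $|\mathrm{GL}_2(\mathbb F_2)|=6$. When $4\mid n$, multiplying these six by $b$ gives the following values of $\omega$ on the generators:
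\begin{equation}\label{eq:six}
\pm\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad
\begin{pmatrix}\pm1&1\\1&\mp1\end{pmatrix},\qquad
\begin{pmatrix}-1&\pm1\\\mp1&-1\end{pmatrix}.
\end{equation}
When $n\equiv2\bmod4$, the two columns are interchanged, as they are in $b$.

\subsection{The number of solutions}
Only the count for $A_n$ is left. Take $\Lambda=\Lambda_W$ and $\Lambda'=\Lambda_R^{[\ell]}$. By Lemma \ref{lem:toral} the toral parts, if there are any, form a coset of the group of bicharacters of $\widehat G/\{\chi_\alpha\mid\alpha\in\Lambda_R\}$. By \eqref{eq:cent} and Lemma \ref{lem:iota}, this quotient is $\widehat Z\cong\pi_1$. For $A_n$ the pair $d=k=n+1$ satisfies \eqref{eq:cyclic}, so there are exactly $n+1$ solutions. This completes the proof of Theorem A. \qed

\medskip
The last argument applies to every type and gives a check on the table: for each $\g$ and $\ell$, the numbers $\#$ add up to $|\pi_1|$ if $\pi_1$ is cyclic, and to $16$ otherwise.

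\end{document}
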